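\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\qed{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cR}{\mathcal{R}}

\title{The Strong Nine Dragon Tree Conjecture for $k=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em fractional arboricity} $\gamma(G)$ of a graph $G$ is the maximum of $|E(H)|/(|V(H)|-1)$ over its subgraphs $H$ with at least two vertices. In 2012, Montassier, Ossona de Mendez, Raspaud and Zhu conjectured that if $\gamma(G)\leq k+\frac{d}{k+d+1}$, then $G$ decomposes into $k+1$ forests, one of which has at most $d$ edges in each component. We prove this conjecture for $k=2$ and every $d$. For $k=2$ it was known when $d\leq 6$. We also settle the case $k=2$ of a stronger conjecture of Mies and Moore. The proof rounds a fractional orientation and then applies a potential argument.
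\end{abstract}

\section{Introduction}

Graphs in this paper may have parallel edges, but no loops. A {\em decomposition} of a graph is a partition of its edge set. The {\em fractional arboricity} of $G$ is
$$\gamma(G)=\max\left\{\frac{|E(H)|}{|V(H)|-1}\,:\,H\subseteq G,\ |V(H)|\geq 2\right\}.$$
By the theorem of Nash-Williams~\cite{NW}, $G$ decomposes into $k$ forests if and only if $\gamma(G)\leq k$. When $\gamma(G)$ lies strictly between $k$ and $k+1$, one may hope that the last of the $k+1$ forests is very simple. The Strong Nine Dragon Tree Conjecture makes this precise.

\begin{conj}[Montassier, Ossona de Mendez, Raspaud and Zhu~\cite{MORZ}]\label{sndt}
Let $k,d\geq 1$. If $\gamma(G)\leq k+\frac{d}{k+d+1}$, then $G$ decomposes into $k+1$ forests, one of which has at most $d$ edges in each component.
\end{conj}

It was shown in~\cite{MORZ} that the bound on $\gamma(G)$ cannot be raised, even if we only ask for a forest of maximum degree at most $d$. This degree version was proved for $k\leq 2$, apart from $(k,d)=(2,1)$, by Chen, Kim, Kostochka, West and Zhu~\cite{CKKWZ}, and in full by Jiang and Yang~\cite{JY}.

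Less is known about components. Kim, Kostochka, West, Wu and Zhu~\cite{KKWWZ} proved Conjecture~\ref{sndt} for $(k,d)=(1,2)$, and Grout and Moore~\cite{GM} proved its analog for pseudoforests. Mies and Moore proved the conjecture for $d\leq k+1$ in~\cite{MM1}, and then for $d\leq 2(k+1)$ under a weaker hypothesis. Call $G$ {\em $(k,d)$-sparse} if every nonempty subgraph $H$ satisfies
$$(k+1)(k+d)|V(H)|-(k+d+1)|E(H)|\geq k^2 .$$

\begin{theorem}[Mies and Moore~\cite{MM2}]\label{mm}
Let $1\leq d\leq 2(k+1)$. Every $(k,d)$-sparse graph $G$ with $\gamma(G)\leq k+1$ decomposes into $k+1$ forests, one of which has at most $d$ edges in each component.
\end{theorem}

They conjectured that the restriction $d\leq 2(k+1)$ can be dropped. For larger $d$, they obtained in~\cite{MM3} the conclusion of Conjecture~\ref{sndt} with $d+\frac k2(\frac{d}{k+1})^2$ edges in place of $d$. We prove both conjectures for $k=2$.

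\begin{theorem}\label{main}
Let $d\geq 1$. Every $(2,d)$-sparse graph $G$ with $\gamma(G)\leq 3$ decomposes into three forests, one of which has at most $d$ edges in each component.
\end{theorem}

\begin{theorem}\label{k2}
Conjecture~\ref{sndt} holds for $k=2$ and every $d\geq 1$.
\end{theorem}

Our argument does not settle the conjectures for $k\geq 3$.

The main tool is a potential argument, which resembles the one used by Kostochka and Yancey~\cite{KY} for $4$-critical graphs. They take a set of low potential, color it, and replace it with a bounded gadget. We take a minimal set of low potential, arrange its decomposition, and afterwards treat it as a single vertex. Potentials of another kind were applied to forest decompositions in~\cite{MORZ,KKWWZ,CKKWZ}. Our first step makes the fractional edges of a fractional orientation acyclic, as in the rounding of Lenstra, Shmoys and Tardos~\cite{LST}. It uses the path reversals of the pebble game (see Lee and Streinu~\cite{LS}). We also need the Matroid Partition Theorem~\cite{EF}: the common ground set of two matroids with rank functions $r_1,r_2$ splits into an independent set of the first and an independent set of the second if and only if $|S|\leq r_1(S)+r_2(S)$ for every subset $S$.

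Section 2 contains the proof of Theorem~\ref{main} for $d\geq 6$, and Section 3 completes the proofs of Theorems~\ref{main} and~\ref{k2}. For an edge set $B$ and a vertex set $X$, we write $B[X]$ for the set of edges of $B$ with both ends in $X$, and also for the graph that they form on $X$. Edge sets are viewed as spanning subgraphs, and a subtree of a given forest is identified with its vertex set. An edge set $B$ is {\em sparse} if $|B[X]|\leq 2|X|-2$ for all nonempty $X$, and $X$ is {\em tight} for $B$ if equality holds. By~\cite{NW}, the sparse sets are the unions of two forests. They are the independent sets of a matroid $M$.

\section{Proof of Case $d\geq 6$ of Theorem~\ref{main}}

Fix $d\geq 6$ and a $(2,d)$-sparse graph $G=(V,E)$ with $\gamma(G)\leq 3$. Let $\mu=(d+3)/3\geq 3$. Then
\begin{equation}\label{hyp}
(3\mu-1)|X|-\mu|E[X]|>1\qquad\mbox{for every nonempty }X\subseteq V.
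\end{equation}
We will color $E$ so that the blue edges form a sparse set and the red edges form a forest whose components have fewer than $d+2=3\mu-1$ vertices.

To {\em divide} an edge is to give its two ends nonnegative real {\em shares} with sum $\mu$.

\begin{claim}\label{round}
There is a forest $T\subseteq E$ such that $E-T$ is sparse, and the edges can be divided so that the shares of each vertex total less than $3\mu-1$ and each edge of $E-T$ is given entirely to one end.
\end{claim}
{\bf Proof.} By (\ref{hyp}) and the max-flow min-cut theorem, the edges can be divided so that all totals are less than $3\mu-1$. Choose such a division and a partition $E=B\cup H$, with $|B|$ maximum, so that each edge of $B$ is given entirely to one end and $H$ splits into a forest and a set $B'$ for which $B\cup B'$ is sparse. Since $\gamma(G)\leq 3$, the choice $B=\emptyset$ is allowed. Orient each edge of $B$ away from the end that holds it. It suffices to show that $H$ is a forest, so suppose it is not.

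Let $r_1$ be the rank function of the cycle matroid and $r_2$ that of $M/B$. Then $|S|\leq r_1(S)+r_2(S)$ for all $S\subseteq H$. If equality holds for some $S$ with $r_2(S)>0$, let $S$ be a minimal such set. Otherwise let $S=H$. In both cases $S$ contains a cycle $C$. Call an edge $e\in H$ {\em free} if $r_2(e)=1$. The other edges of $H$ form a forest, so $C$ has a free edge.

Any free $e\in S$ can be moved to $B$ without spoiling the condition on $H$. Indeed, otherwise some $S'\subseteq H-e$ attains equality and spans $e$ in $M/B$. Then $S$ attains equality as well. By submodularity so does $S\cap S'$, and
$$r_2((S\cap S')+e)\leq r_2(S)+r_2(S')-r_2(S\cup S')=r_2(S\cap S').$$
Thus $r_2(S\cap S')>0$, against the minimality of $S$.

Now shift the shares on all edges of $C$ in one cyclic direction at unit speed. The totals do not change. Suppose that a non-free edge $vu$ blocks the shift, because $v$ holds all of it. Then $v$ has outdegree at most $1$ in $B$. Let $X$ be a tight set containing $u$ and $v$, and let $U$ be the set of vertices reachable from $u$ in $B[X]$. The nonnegative numbers $2-d^+_{B[X]}(w)$ have sum $2$ over $X$ and sum at least $2$ over $U$. Hence $v\in U$. Reverse a directed $u,v$-path in $B$ and give all of $vu$ to $u$. The totals again do not change, and the shift can go on.

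This happens finitely often in a bounded time. So by time $\mu$ a free edge of $C$ belongs entirely to one end. Moving it to $B$ contradicts the choice of $B$.\qed

Fix $T$ and the shares, and choose a root in each tree of $T$. If a vertex $v$ holds $2-p(v)$ edges of $E-T$, we say that it carries $p(v)$ {\em tokens}. Note that $0\leq p(v)\leq 2$. The shares of $v$ on $T$ total less than $\mu(1+p(v))-1$. Summing over a subtree $Y$ of $T$ gives
\begin{equation}\label{tok}
|Y|+\partial(Y)<\mu(1+p(Y)),
\end{equation}
where $\partial(Y)$ is the total share held by $Y$ on the edges of $T$ with exactly one end in $Y$. These are the {\em boundary edges} of $Y$.

By (\ref{tok}), a subtree with at most two tokens has at most $d+2$ vertices. Call it {\em large} if it has exactly $d+2$. The next fact is immediate from (\ref{tok}).

\begin{fact}\label{large}
A large tree $R$ has two tokens, and $\partial(R)<1$. The outer end of each boundary edge of $R$ holds more than $\mu-1$ of that edge, and therefore carries a token. In particular, $R$ contains every subtree with the same tokens.
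\end{fact}

The {\em spine} of a large tree $R$ is the path between its tokens, which may be a single vertex. Fix a {\em center} $c(R)$ such that each component of $R-c(R)$ has at most $|R|/2$ vertices. The center lies on the spine, since token-free subtrees have fewer than $\mu\leq |R|/2$ vertices.

\begin{defn}
A {\em plan} consists of disjoint edge sets $B\subseteq E$ and $F\subseteq T$, a set $Z\subseteq V$ of {\em terminals}, and a family of subtrees of $T$ with at least one edge, called {\em demands}. The edges outside $B\cup F$ are {\em links}. The {\em potential} of $X\subseteq V$ is
$$\rho(X)=2|X|-|B[X]|-\sigma(X)-h(X).$$
Here $h(X)$ is the number of demands contained in $X$, and $\sigma(X)$ is the sum of $|Q\cap Z|-1$ over the components $Q$ of $F[X]$ that meet $Z$.
\end{defn}

The edges of $B$ will be blue and the links will be red. Further blue edges must separate the terminals in $F$ and meet every demand. An edge is {\em active in $X$} if it lies on a path of $F[X]$ between two terminals. A vertex is {\em anchored in $X$} if its component of $F[X]$ contains a terminal. To {\em force} an edge is to move it from $F$ to $B$. To {\em release} a terminal is to remove it from $Z$.

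Since $\sigma(X)$ is the nullity of $F[X]$ after all terminals are identified, we have the following.

\begin{fact}\label{sub}
The function $\rho$ is submodular. Forcing $e$ lowers $\rho(X)$ by $1$ if $e\in F[X]$ is not active in $X$, and otherwise keeps $\rho(X)$. Releasing $z$ raises $\rho(X)$ by $1$ if $F[X]$ joins $z$ to another terminal, and otherwise keeps $\rho(X)$.
\end{fact}

\begin{claim}\label{real}
Suppose $\rho(Y)\geq 2$ for all nonempty $Y\subseteq X$. Then there are a set $J\subseteq F[X]$ and a set $I$ formed by one edge of each demand in $X$, such that $B[X]\cup I\cup J$ is sparse and no component of $F[X]-J$ has two terminals. Moreover, if $Y\subseteq X$ and $\rho(Y)=2$, then $J[Y]$ consists of $\sigma(Y)$ edges active in $Y$, and every vertex anchored in $Y$ stays so when $J$ is deleted.
\end{claim}
{\bf Proof.} Delete one demand $D\subseteq X$. Now the subsets of $X$ containing $D$ have potential at least $3$. By submodularity, the union of two intersecting subsets of potential $2$ has potential $2$. So some edge of $D$ lies in no such subset, and adding a copy of it to $B$ keeps the hypothesis. Do this for each demand, and let $B^*$ be the resulting multigraph on $X$. We apply the Matroid Partition Theorem to $F[X]$, with the matroid of sparse sets contracted by $B^*$ and the cycle matroid in which the terminals are identified.

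Let $S\subseteq F[X]$, and take a maximal $S'\subseteq S$ with $B^*\cup S'$ sparse. The maximal tight sets $Y_i$ of $B^*\cup S'$ are disjoint and contain all edges of $S-S'$. Also $|S'[Y_i]|=2|Y_i|-2-|B^*[Y_i]|\geq\sigma(Y_i)$. Hence $|S'|$ is at least the nullity of $S$ in the second matroid, and the theorem yields $J$. If $\rho(Y)=2$, then $|J[Y]|\leq\sigma(Y)$. So each edge of $J[Y]$ lowers $\sigma(Y)$ when it is deleted, which implies the last statement.\qed

The initial plan will come from the following structure.

\begin{defn}\label{frame}
A {\em frame} consists of a family $\cR$ of large trees with pairwise disjoint sets of tokens, a set of {\em satellites}, and an orientation of the set $B_0$ obtained from $E-T$ by adding the edges of $T$ from the satellites to their parents. We require the following.

(i) $\cR$ contains every large tree whose two tokens are on one vertex.

(ii) $B_0$ is sparse, and each $v$ has outdegree $2-q(v)$. Here $q(v)=2$ if $v$ is the center of a member of $\cR$, $q(v)=p(v)$ if $v$ lies in no member and is not a satellite, and $q(v)=0$ otherwise.

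(iii) The spines of the members $R$ lie in pairwise disjoint sets $P(R)$ tight for $B_0$. Each satellite has one token, lies in no member, and belongs to $P(R)$ for some member $R$ containing its parent.
\end{defn}

The trees in (i) form a frame with no satellites. Fix a frame with $|\cR|$ maximum. The {\em initial plan} has $B=B_0$ and $F=F_0:=T-B_0$. Its demands are the members of $\cR$. Its terminals are the centers of the members and all vertices with tokens that lie in no member. Let $\rho_0$ be its potential.

For $X\subseteq V$, let $o(X)$ be the number of arcs of $B_0$ leaving $X$. Let $s(X)\geq 0$ be the number of $v\in X$ with $q(v)=2$, minus $h(X)$. Let $m(X)$ be the number of components of $F_0[X]$ that contain a terminal, and let $t(X)\leq m(X)$ be the number of trees of $F_0$ in which they lie.

\begin{claim}\label{count}
Every nonempty $X$ satisfies
\begin{equation}\label{low}
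\rho_0(X)\geq\min\{2,1+o(X)\}+s(X)+m(X)-t(X).
\end{equation}
This remains true if a demand is replaced with a subtree containing its center. If $\rho_0(X)=1$, then $o(X)=s(X)=0$, every member $R$ with $P(R)\cap X\neq\emptyset$ lies in $X$, and the vertices anchored in $X$ form one component of $T[X]$.
\end{claim}
{\bf Proof.} We have $2|X|-|B_0[X]|=o(X)+q(X)$. So $\rho_0(X)=o(X)+s(X)+m(X)-a$, where $a$ is the number of satellites in $X$. If $X$ has no terminals, then $q(X)=0$ and so $o(X)\geq 2$. Suppose $X$ has a terminal. The satellites are roots of distinct trees of $F_0$, so $a\leq t(X)$. This gives (\ref{low}) when $o(X)\geq 2$.

Since $P(R)$ is tight, no arc leaves it, and $q$ vanishes on $P(R)-c(R)$. Thus, if $X$ meets $P(R)$ but misses $c(R)$, then the sparseness of $B_0$ on $X\cap P(R)$ gives $o(X)\geq 2$. So when $o(X)\leq 1$, each satellite in $X$ comes with a center in $X$, which lies in the tree of $F_0$ containing the parent of the satellite. Hence a highest of the $t(X)$ trees has no satellite in $X$, and $a\leq t(X)-1$. This proves (\ref{low}).

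If $\rho_0(X)=1$, then $o(X)=s(X)=0$ and $a=m(X)-1$. So all but one of the $m(X)$ components contain a satellite, whose parent lies in a member contained in $X$. This yields the last statement.\qed

We now modify the plan until all nonempty sets have potential at least $2$. All changes will take place inside a family of pairwise disjoint {\em settled} sets, which at first is empty. Each settled set $X$ will satisfy
\begin{equation}\label{set}
\rho_0(X)=1,\qquad \rho(X)=2,\qquad \rho(Y)\geq 2\ \mbox{ for all nonempty }Y\subseteq X.
\end{equation}
It will be of one of two kinds.
\begin{itemize}
\item In a {\em complete} set $X$, the terminal-free components of $F[X]$ are the same as in the initial plan.
\item An {\em open} set $X$ has one {\em extra} terminal, which carries no token and lies in no member contained in $X$. The previous condition holds if we disregard this terminal, and the other terminals of $X$ are the initial ones. Also, $\sigma(X)=0$, $X$ contains a member of $\cR$, and the members contained in $X$ are distinct components of $F[X]$.
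\end{itemize}
A nonempty set is {\em admissible} if it contains every settled set that it meets. By (\ref{set}) and submodularity, adding to $Y$ a settled set that meets $Y$ does not increase $\rho(Y)$. So it suffices to deal with admissible sets.

\begin{claim}\label{bad}
If $X$ is admissible and $\rho(X)\leq 1$, then $\rho(X)=\rho_0(X)=1$, $X$ contains no complete set, and $F[X]$ joins each extra terminal in $X$ to an initial terminal.
\end{claim}
{\bf Proof.} Let $X_1,\ldots,X_j$ be the settled sets in $X$, and first disregard the extra terminals. The number $\sigma(X)-\sum_i\sigma(X_i)$ is the nullity of the remaining edges of $F[X]$ after the terminals are identified and all $F[X_i]$ are contracted. So it is the same as in the initial plan, and by (\ref{set}) the potential of $X$ is $\rho_0(X)+j$. Now restore the extra terminals. We get that $\rho(X)-\rho_0(X)$ is the number of complete sets in $X$ plus the number of components of $F[X]$ that have terminals, all of them extra. Since $\rho_0(X)\geq 1$, the claim follows.\qed

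Let $X$ be a minimal admissible set with $\rho(X)=1$, and let $Q$ be the component of $T[X]$ given by Claim~\ref{count}. It contains all terminals and tokens of $X$. We will turn $X$ into a settled set, which then replaces the open sets inside it. When $X$ becomes complete, the extra terminals in it become ordinary ones.

Until the end of Case 4, ``member'' means a member of $\cR$ contained in $X$. By Claim~\ref{count}, a vertex of $X$ that lies in no member has at most one token. A member is {\em fresh} if it is not contained in an open set. A {\em witness} for a member $R$ is a set of potential $2$ that contains a boundary edge $e\in F$ of $R$ and in which $e$ is not active. We will see at the end that a member with a witness receives a blue edge even if its demand is deleted.

\begin{claim}\label{force}
Let $X_0\subseteq X$. Suppose that the admissible subsets of $X$ have potential at least $1$, with equality only for supersets of $X_0$. Let $R\subseteq X_0$ be a member that is a subtree of $F$, and that is a demand if it is fresh. Let $e\in F[X_0]$ be a boundary edge of $R$ whose outer end is a terminal. Then either forcing $e$ keeps the hypothesis on potentials, or $R$ is fresh and, after its demand is deleted, $R$ has a witness and all admissible subsets of $X$ have potential at least $2$.
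\end{claim}
{\bf Proof.} The edge $e$ is active in every set that contains $R$ and $e$. If forcing $e$ spoils the hypothesis, then some admissible $S\subseteq X$ with $\rho(S)=2$ contains $e$ as an inactive edge. Thus $R\not\subseteq S$, and so $R$ is fresh. Deleting its demand keeps $\rho(S)$ and raises the potential of every superset of $X_0$.\qed

CASE 1: $X$ has no members. Then $X$ contains no open sets and no satellites, and each of its terminals has one token. There are at least two of them, since $o(X)=0$. Release a terminal $z_0$ that has no terminal of $Q$ as a proper ancestor, and apply Claim~\ref{real} to $X$. The component of $z_0$ in $F[X]-J$ has exactly one terminal, say $z_1$. If no large tree with tokens $z_0,z_1$ avoids $J$, then force all of $J$. This makes $X$ complete.

Otherwise, let $R$ be this large tree, and let $L$ be the set of its boundary edges inside $X$. By Fact~\ref{large}, their outer ends are terminals, so $L\subseteq J$. By the choice of $z_0$, each edge of $L$ joins its outer end to the parent of that end. Force only $L$. The set $J-L$ shows that all nonempty subsets of $X$ still have potential at least $2$. Now make $z_0$ a terminal again. Then $\rho(X)=1$, and each subset of $X$ with potential $1$ contains the spine of $R$. By submodularity there is a least such subset, $X_0$.

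Orient the edges of $L$ away from their outer ends. Counting as in Claim~\ref{count}, we see that $\rho(X_0)$ equals the number of arcs leaving $X_0$, plus the number of components of $F[X_0]$ with terminals, minus the number of outer ends of $L$ in $X_0$. Suppose that each of these outer ends is the only terminal in its component of $F[X_0]$. Since $\rho(X_0)=1$, no arc leaves $X_0$, and the only other terminals in $X_0$ are $z_0$ and $z_1$. Hence $\sigma(X_0)=1$, and $X_0$ is tight for $B_1:=B_0\cup L[X_0]$.

The set $B_1[X]$ is sparse, no arc leaves $X$, and all outdegrees are at most $2$. So the sparseness inequality for $B_1$ holds on every set meeting $X$, and therefore $B_1$ is sparse. Split $B_1[X_0]$ into two spanning trees and orient both towards $c(R)$. Add $R$ to $\cR$ with $P(R)=X_0$, and make the outer ends of $L[X_0]$ satellites. This gives a larger frame, a contradiction.

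So $F[X_0]$ joins the outer end $z$ of some edge of $L$ to another terminal. Release $z$. This makes $X$ complete.

\medskip
CASE 2: A fresh member $R$ contains a second terminal or meets another member. If $R$ contains a second terminal, delete its demand. This makes $X$ complete.

So assume that no fresh member has a second terminal, and that $R$ meets a member $R'$. By Fact~\ref{large}, some boundary edge $e=xz$ of $R$ is an edge of $R'$, where $z$ carries a token of $R'$. If $R$ has an admissible witness $S\subseteq X$ with $R\not\subseteq S$, then again delete the demand $R$.

Suppose there is no such witness. Then $R'$ is fresh, since an open set containing $R'$ would be one. Let $P=P(R')\cap X$. Since no arc leaves $P$, it is tight for $B_0$. It avoids $c(R)$, and by Claim~\ref{count} it avoids the open sets. So by the minimality of $X$, we have $\rho(P)=2$ and $\sigma(P)=0$, and all nonempty subsets of $P$ have potential at least $2$. As $P$ is not a witness, it does not contain $e$. Hence $e$ is not on the spine of $R'$, and $e$ is active in $R\cup P$.

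Force $e$ and delete the demand $R'$. Suppose some admissible $S\subseteq X$ now has potential less than $2$. Before the change $S$ was a witness, so $R\subseteq S$. Thus $e$ was active in $S\cup P$, and now $\rho(S\cup P)\geq 2$. Since $z\in S\cap P$,
$$\rho(S)\geq\rho(S\cup P)+\rho(S\cap P)-\rho(P)\geq 2,$$
a contradiction. So $X$ becomes complete.

\medskip
From now on, $X$ has members, they are pairwise disjoint, and each of them has exactly one terminal. By Fact~\ref{large}, no edge of $T$ joins two members. So the outer end of every boundary edge inside $X$ is a terminal. Force these edges one at a time, using Claim~\ref{force} with $X_0=X$. If the second outcome of that claim occurs, then $X$ becomes complete. So we may assume that each member is a component of $F[X]$, and that $X$ is still a minimal admissible set of potential $1$.

A {\em connector} is a vertex outside the members that is joined in $T$ to two of them. By (\ref{tok}), it holds less than $1$ of each of its other edges in $T$. So the other end of such an edge holds more than $\mu-1$ and carries a token. If this end is in $X$, it lies in no member and is a terminal. A connector is {\em used} if it is the tail of a link; such links are made in Case 4. Force all edges of $F[X]$ at used connectors. They join two terminals, so no potential changes.

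Call a component of $F[Q]$ {\em light} if it is neither a member nor a used connector. Since $Q$ is connected in $T$,
\begin{equation}\label{cheap}
\begin{array}{c}
\mbox{every light component has a terminal with one token}\\
\mbox{that holds more than $\mu-1$ of an edge of $T-F$.}
\end{array}
\end{equation}

CASE 3: Some light component has at least two terminals. Release its terminal given by (\ref{cheap}). This makes $X$ complete.

\medskip
CASE 4: Every light component has exactly one terminal. An extra terminal would lie in a light component and differ from the terminal in (\ref{cheap}). So $X$ contains no open sets and no used connectors, and all its nonempty subsets are admissible.

The edges of $T$ between the members and a given light component all end at its terminal. By (\ref{tok}), there are at most two of them, and if there are two, then the component is a single connector. So the $n$ members and the connectors form a subtree $Y$ of $T$ with exactly $n-1$ connectors. Thus $|Y|=n(3\mu-1)+n-1=3n\mu-1$. If $b$ of the connectors are satellites, then $q(Y)=3n-1-b$, and
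$$|E[Y]|=|F_0[Y]|+|B_0[Y]|=(|Y|-1-b)+(2|Y|-q(Y)-o(Y))=3|Y|-3n-o(Y).$$
Hence $(3\mu-1)|Y|-\mu|E[Y]|=1+\mu\, o(Y)$. By (\ref{hyp}), some arc $uy$ of $B_0$ leaves $Y$. Since $o(X)=0$, we have $y\in X$.

To {\em link} $uy$ is to delete it from $B$ and, if $y\notin Q$, to make $y$ an extra terminal. As $\sigma(X)$ stays $0$, this raises by $1$ the potential of each subset of $X$ containing $u$ and $y$, and keeps the other potentials in $X$. If (\ref{set}) then holds, $X$ becomes complete when $y\in Q$ and open when $y\notin Q$. If $u$ is a connector, we link $uy$ and are done.

Suppose $u$ lies in a member $R$. Since $c(R)$ has outdegree $0$, the $c(R),u$-path $D$ in $R$ has an edge. Replace the demand $R$ with $D$, and let $\rho'$ be the new potential. Then $\rho'\geq 1$ on the nonempty subsets of $X$, and equality implies that the subset contains $D$. If it also implies that the subset contains $y$, we link $uy$ and are done. So suppose that $\rho'(S)=1$ for some $S\subseteq X-y$.

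In this situation we settle $X$ without a link. Return to the initial plan on $X$, replace the demand $R$ with $D$, and force only the boundary edges of $R$ inside $X$. The resulting potential $\rho''$ satisfies $\rho''\geq\rho'$ on $X$, and $\rho''(X)=1$. So there is a least $X_0\subseteq X$ with $\rho''(X_0)=1$, and $D\subseteq X_0$.

Forcing the boundary edges of $R$ lowered the potential of $X_0$ by the number of components of $T[R\cap X_0]$ that miss $c(R)$ and meet one of these forced edges inside $X_0$. These components and $c(R)$ lie in distinct components of $F_0[X_0]$, each with a terminal, and all in one tree of $F_0$. So their number is at most $m(X_0)-t(X_0)$. Now (\ref{low}) gives $o(X_0)=s(X_0)=0$. In particular, $y\in X_0$.

Since $\rho'(X_0)\geq 1$, forcing the remaining boundary edges inside $X_0$ does not lower the potential of $X_0$. So their inner ends stay anchored in $X_0$. This means that $X_0$ contains the centers of the corresponding members. As $s(X_0)=0$, it contains these members. Apply Claim~\ref{force} to these edges, one at a time. If all of them get forced, then every subset of $X$ with potential $1$ contains $X_0$. But then $S\cap X_0$ has potential $\rho'(S\cap X_0)$, which equals $1$ by submodularity, and it misses $y$. Hence the second outcome of Claim~\ref{force} occurs at some point, and $X$ becomes complete.

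\medskip
This ends the case analysis. Each step merges at least two parts of the partition of $V$ into settled sets and single vertices. So the process stops, and then all nonempty sets have potential at least $2$. Apply Claim~\ref{real} to $V$. Color $B\cup I\cup J$ blue and all other edges red. The blue edges form a sparse set. The next claim therefore completes the proof.

\begin{claim}\label{red}
The red edges form a forest whose components have fewer than $3\mu-1$ vertices.
\end{claim}
{\bf Proof.} Call the components of $F-J$ {\em pieces}. Each piece has at most one terminal. Note that by Claim~\ref{bad}, nothing changes inside a set once it is complete.

First, the spine of each $R\in\cR$ lies in one piece. If no link lies in $P(R)$, this holds because $P(R)$ is tight and the blue edges are sparse. Otherwise $R$ lies in the set $X$ in which the link was made, and $J[X]=\emptyset$ because $\rho(X)=2$ and $\sigma(X)=0$.

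Next, consider a released vertex. By Claim~\ref{real}, it lies in the piece of a terminal from its own component of $F[X]$, where $X$ is the set in which it was released. So each piece has at most one released vertex, such a piece contains no center or used connector, and every piece has at most two tokens.

Every $R\in\cR$ has a blue edge. This is clear if its demand was kept or replaced with a path, and if $R$ contains two terminals. Otherwise $R$ has a witness, with an inactive boundary edge $xz$, where $x\in R$. By Claim~\ref{real}, $xz\notin J$. So $x$ lies in the piece of $z$, whose terminal is not $c(R)$. Hence the $x,c(R)$-path in $R$ has a blue edge.

No other large tree is a piece. By Definition~\ref{frame}(i), such a piece would contain a released vertex. For the vertex $z_0$ of Case 1 this was excluded there. Every other released vertex holds more than $\mu-1$ of a boundary edge of its piece, which Fact~\ref{large} forbids. Thus every component of the red edges other than links has fewer than $3\mu-1$ vertices.

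It remains to add the links. Let $uy$ be a link. If $u$ is a connector, then its piece is $\{u\}$ by (\ref{tok}). Otherwise the piece of $u$ is a member $R$, and the $c(R),u$-path has a blue edge. In both cases the red component of $u$ without the links has at most $(3\mu-1)/2$ vertices.

The terminal in the piece of $y$ is either $y$ itself, made extra for this link, or the terminal of a light component. So this piece either has no token, or has exactly one, on a vertex that holds more than $\mu-1$ of a boundary edge. By (\ref{tok}), it has fewer than $\mu+1$ vertices.

The terminals of the pieces at the ends of the links are all distinct. So no piece meets two links, and no red cycle appears. Since $\mu\geq 3$, the red component containing $uy$ has fewer than
$$\frac{3\mu-1}{2}+\mu+1\leq 3\mu-1$$
vertices.\qed

\section{Proof of Theorems~\ref{main} and~\ref{k2}}

For $d\leq 6$, Theorem~\ref{main} is the case $k=2$ of Theorem~\ref{mm}. For $d\geq 6$, take the coloring of Section 2. The blue edges split into two forests, and by Claim~\ref{red} each red component is a tree with at most $d$ edges. This proves Theorem~\ref{main}.

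Now let $\gamma(G)\leq 2+\frac{d}{d+3}=\frac{3(d+2)}{d+3}$. Then $\gamma(G)<3$, and every nonempty subgraph $H$ of $G$ satisfies
$$3(d+2)|V(H)|-(d+3)|E(H)|\geq 3(d+2)>4.$$
So $G$ is $(2,d)$-sparse, and Theorem~\ref{k2} follows from Theorem~\ref{main}.\qed

\end{document}
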